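\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Pv}{{\mathcal P}_{\bf v}}
\newcommand{\Pu}{{\mathcal P}_{\bf u}}
\newcommand{\Cg}{{\mathcal C}_\gamma}
\def\proof{\paragraph{Proof.}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{The spectra of second evolute maps of polygons and of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Taking the evolute twice is a linear operator on the space of $n$-gons in $\R^m$ with given side directions. Fuchs and Tabachnikov proved that its non-zero eigenvalues have even multiplicities. We determine, for all $n$ and $m$, exactly which spectra occur. If $m\ge3$, or if $m=2$ and $n$ is odd, the doubling is the only restriction. For plane polygons with an even number of sides there is exactly one more: the multiplicities of the eigenvalues in the interval $(0,1)$ are divisible by four. We also extend the doubling theorem to closed curves in $\R^m$, and deduce that every locally convex spherical curve is the tangent indicatrix of infinitely many non-similar closed curves homothetic to their second evolutes.
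\end{abstract}

\section{Introduction}\label{intro}

Every $m+1$ consecutive vertices of a generic polygon in $\R^m$ lie on a sphere, and the centers of these spheres form a new polygon, the evolute. The iterations of this construction were studied in the plane by Arnold, Fuchs, Izmestiev, Tabachnikov and Tsukerman \cite{AFITT}, and in all dimensions by Fuchs and Tabachnikov \cite{FT}.

The $n$-gons whose sides have given directions ${\bf v}=(v_1,\dots,v_n)$ form, modulo translations, a vector space $\Pv$ of dimension $n-m$. The second evolute defines a linear operator $\E^2$ on $\Pv$, and the spectrum of this operator governs the iterations. The main result of \cite{FT}, Theorem 4, says that the non-zero eigenvalues of $\E^2$ have even multiplicities and that, generically, $\E^2$ acts on the image of the evolute map as $A\oplus A^{\rm T}$ for some matrix $A$. It leaves open which eigenvalues, and which matrices $A$, can appear.

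The first part of this paper gives the complete list of the spectra. Write $n-m=2d+\varepsilon$ with $\varepsilon\in\{0,1\}$. By Theorem \ref{main}, the characteristic polynomials of the operators $\E^2$ are precisely the polynomials
$$\lambda^\varepsilon p(\lambda)^2,\qquad p\ \hbox{real, monic, of degree}\ d,$$
with one exception: if $m=2$ and $n$ is even, then $p$ occurs if and only if it does not change sign in $(0,1)$.

For example, the second evolute of an $(m+2)$-gon is homothetic to this polygon, by a theorem of Tsukerman \cite{Tsu}. The ratio takes all real values if $m\ge3$, and all values outside $(0,1)$ if $m=2$. (For plane quadrilaterals the ratio is known explicitly \cite{RT}, so this last case is not new.) Another consequence is that, generically, the multiplicities are exactly 2. This is stated in \cite{FT}, but the argument given there shows only that they are even.

Theorem \ref{jordan} concerns the matrix $A$. For $m\ge3$ and $n-m$ even, every companion matrix of size $d$ occurs. Every real matrix occurs in a suitable dimension, but in $\R^m$ it cannot have more than $m$ Jordan blocks with the same eigenvalue. We do not determine the full list of Jordan forms for each pair $(n,m)$.

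The proof of Theorem \ref{main} expresses a multiple of $p$ as a Pfaffian that makes sense for degenerate $\bf v$ as well. By induction on $n$, we find a degenerate $\bf v$ at which all the coefficients of this Pfaffian vanish and have independent differentials. Every spectrum then occurs near this single point. The exceptional case is reduced to a theorem on products of matrices in $SU(2)$, known in the theory of quantum signal processing \cite{LYC,GSLW}.

The second part deals with closed curves, possibly with cusps. Fuchs and Tabachnikov found curves in $\R^3$ homothetic to their second evolutes, the spatial hypocycloids, whose tangent indicatrices are circles, and asked whether there are others. The only further examples known to us are the curves of constant curvature, for which the ratio is 1; see \cite{FIRST}. (For an analogous problem in normed planes, see \cite{CTB}.) Theorem \ref{curves} shows that the doubling of eigenvalues persists for curves in every dimension, and that it forces all but finitely many eigenvalues to be real. As a result, \emph{every} locally convex indicatrix carries, for each sufficiently large $j$, a two-dimensional space of curves with $2j$ cusps that are homothetic to their second evolutes.

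\section{Polygons}\label{polygons}

Let $m\ge2$, $n>m$, and $n-m=2d+\varepsilon$ with $\varepsilon\in\{0,1\}$. (The value $n=m+1$ is admitted in order to start an induction.) Let ${\bf v}=(v_1,\dots,v_n)$ be vectors in $\R^m$, with indices taken modulo $n$. Define numbers $D_i$ and vectors $u_i$ by
$$D_i=\det(v_i,\dots,v_{i+m-1}),\qquad u_i\cdot w=\det(v_i,\dots,v_{i+m-2},w)\quad(w\in\R^m).$$
We call $\bf v$ {\it generic} if all $D_i\ne0$; in this section the word has no other meaning. Only the directions of the vectors matter for the geometry, and we do not normalize them.

\subsection{The evolute maps}\label{maps}

\begin{lemma}\label{dual}
One has $\det(u_j,\dots,u_{j+m-1})=D_j\cdots D_{j+m-2}$. In particular, ${\bf u}=(u_1,\dots,u_n)$ is generic if $\bf v$ is.
\end{lemma}

\proof The matrix $(u_{j+a}\cdot v_{j+m-1+b})_{0\le a,b<m}$ is triangular, with the diagonal entries $D_j,\dots,D_{j+m-1}$. Take its determinant and cancel $D_{j+m-1}$, which is a non-zero polynomial in $\bf v$. \proofend

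We recall the constructions of \cite{FT}, with a different numbering. Let $\bf v$ be generic, and let $\Pv=\{x\in\R^n:\sum x_iv_i=0\}$. A vector $x\in\Pv$ represents the polygon $\bf P$, defined up to translation, whose $i$-th side is $P_i-P_{i-1}=x_iv_i$. The {\it bisector} of this side is the hyperplane through $(P_{i-1}+P_i)/2$ orthogonal to $v_i$.

The vertex $Q_j$ of the evolute $\bf Q$ is the common point of the bisectors of the sides $j,\dots,j+m-1$ of $\bf P$. The vertex $R_i$ of the second evolute $\bf R$ is the common point of the bisectors of the sides $i-m+2,\dots,i+1$ of $\bf Q$. One has
$$Q_j-Q_{j-1}=y_ju_j,\qquad R_i-R_{i-1}=z_iv_i,$$
since the first vector is orthogonal to $v_j,\dots,v_{j+m-2}$ and the second to $u_{i-m+2},\dots,u_i$. This defines linear maps $E\colon\Pv\to\Pu$, $x\mapsto y$, and $E'\colon\Pu\to\Pv$, $y\mapsto z$. The second evolute map is $\E^2=E'E$. Eigenvalues and eigenspaces are always taken over $\mathbb C$.

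\subsection{The Pfaffian of a sequence of vectors}\label{pfaffian}

Let $\beta$ be a symmetric bilinear form on $\R^l$, and let $w_1,\dots,w_k\in\R^l$, with $k+l$ even, be the columns of a matrix $W$. Set
$$S_{ab}=\sgn(b-a)\,\beta(w_a,w_b),\quad
K=\begin{pmatrix}S&W^{\rm T}\\-W&0\end{pmatrix},\quad [w_1,\dots,w_k]=\Pf K.$$
(This definition is suggested by Wick's formula for the top component of the product $w_1\cdots w_k$ in the Clifford algebra. We do not use that formula.)

\begin{lemma}\label{bracket}
{\rm(1)} The bracket is linear in each $w_a$. It changes sign when two adjacent $\beta$-orthogonal vectors are interchanged.

{\rm(2)} Inserting two adjacent copies of a vector $w$ multiplies the bracket by $\beta(w,w)$.

{\rm(3)} Let $W$ have rank $l$, and let $S_0$ be the matrix of the restriction of the form $S$ to $\Ker W$ in some basis. Then $K$ and $S_0$ have the same corank, and $\Pf K=c\Pf S_0$. Here $c\ne0$ depends only on $W$ and the basis, and it does so continuously.
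\end{lemma}

\proof The $a$-th row and column of $K$ are linear in $w_a$, and the interchange in (1) transposes two rows and the same two columns. This proves (1).

If $w_a=w_{a+1}=w$, subtract the $a$-th row and column from the $(a+1)$-st ones. The only entry left in column $a+1$ is $\beta(w,w)$, in row $a$. Expanding the Pfaffian gives (2).

For (3), complete the basis of $\Ker W$ by vectors that $W$ sends to the standard basis of $\R^l$. Then $W$ becomes $(0\ \ I)$, and unimodular row and column operations reduce $K$ to $S_0\oplus\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. \proofend

Now take $\R^l=\R^m\oplus\R^m$ with the form
$$\beta_\mu\big((a,b),(a',b')\big)=a\cdot a'+b\cdot b'+\mu\,(a\cdot b'+b\cdot a').$$
For any two $n$-tuples ${\bf a},{\bf b}$ of vectors in $\R^m$,
\begin{equation}\label{defF}
[(a_1,0),(0,b_1),\dots,(a_n,0),(0,b_n)]=\mu^\varepsilon F({\bf a},{\bf b})(\mu^2),
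\end{equation}
where $F({\bf a},{\bf b})$ belongs to the space $\R[\lambda]_{\le d}$ of polynomials of degree at most $d$. Indeed, in a non-zero term of the Pfaffian, the last $2m$ indices are matched with $m$ of the $a_i$ and $m$ of the $b_i$. The other $n-m$ vectors of each kind are matched among themselves. The number of mixed pairs, which is the exponent of $\mu$, is at most $n-m$ and has the parity of $n-m$.

Put $F({\bf v})=F({\bf v},{\bf u})$, and denote the corresponding matrix $K$ by $K_{\bf v}(\mu)$. We obtain a polynomial map
$$F\colon(\R^m)^n\to\R[\lambda]_{\le d},$$
defined for all $\bf v$, generic or not. If the $v_i$ are listed before the $u_i$, the matrix $S$ becomes $\left(\begin{smallmatrix}\Omega&\mu\Lambda\\-\mu\Lambda^{\rm T}&\Omega'\end{smallmatrix}\right)$, where
$$\Omega_{ij}=\sgn(j-i)\,v_i\cdot v_j,\quad \Omega'_{ij}=\sgn(j-i)\,u_i\cdot u_j,\quad
\Lambda_{ij}=\sgn(j-i+\tfrac12)\,v_i\cdot u_j.$$

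\begin{lemma}\label{lead}
The coefficient of $\lambda^d$ in $F({\bf v})$ is $\pm2^{n-m}D_1\cdots D_n$.
\end{lemma}

\proof We may assume that $\bf v$ is generic. The coefficient comes from the matchings in which all the $n-m$ pairs are mixed. Hence it equals
$\pm\det\left(\begin{smallmatrix}\Lambda&V^{\rm T}\\U&0\end{smallmatrix}\right)$,
where $V$ and $U$ have the columns $v_i$ and $u_i$. Using the last $m$ rows, add $v_i\cdot u_j$ to $\Lambda_{ij}$. This entry becomes $2v_i\cdot u_j$ for $i\le j$, and 0 for $i>j$.

For $a=1,\dots,n-m$ in turn, take the relation $\sum_{i=a}^{a+m}r_iv_i=0$ with $r_a=1$, and replace row $a$ by the same combination of the rows $a,\dots,a+m$. The last $m$ entries of the new row vanish. For $j\le n$, its $j$-th entry is
$$2u_j\cdot\sum_{i\le j}r_iv_i=-2u_j\cdot\sum_{i>j}r_iv_i.$$
The left side vanishes for $j\le a$, and the right side for $j\ge a+2$. For $j=a+1$ we get $2u_{a+1}\cdot v_a=\pm2D_a$. Expansion along these $n-m$ rows gives
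$$\pm2^{n-m}D_1\cdots D_{n-m}\,\det(v_{n-m+1},\dots,v_n)\,\det(u_{n-m+2},\dots,u_n,u_1),$$
and it remains to apply Lemma \ref{dual}. \proofend

\subsection{The characteristic polynomial}\label{charpoly}

For a generic $\bf v$, let $p_{\bf v}$ be the monic polynomial of degree $d$ proportional to $F({\bf v})$. The next proposition builds on the duality between $\Pv$ and $\Pu$ and on the anti-self-adjointness of the evolute map, both found in \cite{FT}; they appear here as formulas (\ref{omega}).

\begin{proposition}\label{square}
For every generic $\bf v$, one has $\det(\lambda-\E^2)=\lambda^\varepsilon p_{\bf v}(\lambda)^2$. The corank of $K_{\bf v}(\mu)$ equals $\dim\Ker(\mu^2-\E^2)$ for complex $\mu\ne0$, and it equals $\dim\Ker E+\dim\Ker E'$ for $\mu=0$.
\end{proposition}

\proof In the notation of Section \ref{maps}, summation of consecutive sides gives
\begin{equation}\label{sums}
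\begin{aligned}
(\Omega x)_i&=v_i\cdot(2P_0-P_{i-1}-P_i),&(\Lambda y)_i&=2v_i\cdot(Q_0-Q_{i-1}),\\
(\Omega'y)_j&=u_j\cdot(2Q_0-Q_{j-1}-Q_j),&(\Lambda^{\rm T}z)_j&=2u_j\cdot(R_j-R_0).
\end{aligned}
\end{equation}
The point $Q_{i-1}$ lies on the bisector of the $i$-th side of $\bf P$, and $R_j$ lies on the bisector of the $j$-th side of $\bf Q$. Therefore
$$(\Omega x-\Lambda y)_i=2v_i\cdot(P_0-Q_0),\qquad(\Omega'y+\Lambda^{\rm T}z)_j=2u_j\cdot(Q_0-R_0).$$
These covectors vanish on $\Pv$ and on $\Pu$, respectively. Thus, for the restricted forms $\Omega\colon\Pv\to\Pv^*$, $\Omega'\colon\Pu\to\Pu^*$ and $\Lambda\colon\Pu\to\Pv^*$, we have
\begin{equation}\label{omega}
\Omega=\Lambda E,\qquad\Omega'=-\Lambda^{\rm T}E'.
\end{equation}
In Lemma \ref{bracket}(3), $\Ker W=\Pv\oplus\Pu$, and $S_0$ is the map
$$(x,y)\mapsto\big(\Lambda(Ex+\mu y),\,-\Lambda^{\rm T}(\mu x+E'y)\big).$$
Hence $\det K_{\bf v}(\mu)={\rm const}\cdot(\det\Lambda)^2\det(\mu^2-E'E)$. The left side is $\mu^{2\varepsilon}F({\bf v})(\mu^2)^2$, a non-zero polynomial by Lemma \ref{lead}. So $\Lambda$ is invertible, and both assertions follow. \proofend

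\subsection{Framed polygons}\label{framed}

We shall need to deform $\bf v$ through positions where some of the vectors $u_i$ vanish, while keeping track of their directions. For this we use frames. We write $f\doteq f'$ if two families of numbers or of polynomials differ by a scalar factor that is a smooth nowhere zero function of the parameters.

A {\it Hessenberg matrix} is a matrix whose entries below the subdiagonal are zero. Let $e_1,\dots,e_m$ be the standard basis, and let $G_j(\phi)$ be the rotation through the angle $\phi$ in the plane $(e_j,e_{j+1})$. As is well known and easily checked, $G_1(\phi_1)\cdots G_{m-1}(\phi_{m-1})$ is a Hessenberg matrix with the subdiagonal $(\sin\phi_1,\dots,\sin\phi_{m-1})$.

A {\it framed $n$-gon} is an $n$-periodic sequence $\bf g$ of matrices $g_i\in SO(m)$ such that all $H_i=g_i^{-1}g_{i+1}$ are Hessenberg. Denote the $(j+1,j)$-entry of $H_i$ by $\sigma_{i,j}$. Call $\bf g$ {\it regular} if $\sigma_{i,j}\ne0$ for all $i$ and all $j\le m-2$. For every framed $n$-gon, regular or not, put
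$$a_i=g_ie_1,\qquad b_i=g_ie_m,\qquad\Phi({\bf g})=F({\bf a},{\bf b}).$$

\begin{lemma}\label{frames}
{\rm(1)} For regular framed $n$-gons, $D_i({\bf a})\doteq\sigma_{i,m-1}$ and $\Phi({\bf g})\doteq F({\bf a})$.

{\rm(2)} Let every $m-1$ consecutive vectors of $\bf v$ be independent. Orthonormalize $v_i,\dots,v_{i+m-2}$ by the Gram--Schmidt process, and complete the result to a matrix $g_i\in SO(m)$. This gives a regular framed $n$-gon ${\bf g}({\bf v})$, and $\Phi({\bf g}({\bf v}))\doteq F({\bf v})$.
\end{lemma}

\proof We have $g_i^{-1}a_{i+k}=H_i\cdots H_{i+k-1}e_1$. Hence the matrix $g_i^{-1}(a_i,\dots,a_{i+m-1})$ is upper triangular, with the diagonal entries 1 and
\begin{equation}\label{diagonal}
\sigma_{i+k-1,1}\,\sigma_{i+k-2,2}\cdots\sigma_{i,k},\qquad k=1,\dots,m-1.
\end{equation}
The only factor with the second index $m-1$ is $\sigma_{i,m-1}$, and it occurs once, in the last entry. So $D_i({\bf a})\doteq\sigma_{i,m-1}$ and $u_i({\bf a})\doteq b_i$. Now (1) follows from the multilinearity of the bracket.

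In (2), for $j\le m-2$, the vector $g_{i+1}e_j$ lies in the span of $v_i,\dots,v_{i+j}$, which is contained in the span of $g_ie_1,\dots,g_ie_{j+1}$. So $H_i$ is Hessenberg. Since $a_i=v_i/|v_i|$, the entries (\ref{diagonal}) with $k\le m-2$ are non-zero, and ${\bf g}({\bf v})$ is regular. Finally, $F({\bf a})\doteq F({\bf v})$ by multilinearity. \proofend

\subsection{Seeds}\label{seeds}

Call $\bf v$ a {\it seed} if exactly one of the determinants $D_1,\dots,D_n$ vanishes, $F({\bf v})$ is the zero polynomial, and the differential of $F$ at $\bf v$ is surjective. Every $m-1$ consecutive vectors of a seed are independent, because they enter two of the determinants.

\begin{lemma}\label{small}
Seeds exist for $n=m+1$, $m\ge2$, and for $n=m+2$, $m\ge3$.
\end{lemma}

\proof If $n=m+1$, then $F=\pm2D_1\cdots D_n$. Take $v_1,\dots,v_m$ in a hyperplane, with every $m-1$ of them independent, and take $v_{m+1}$ outside this hyperplane. Only $D_1$ vanishes, and $dD_1\ne0$. This is a seed.

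Let $n=m+2$, and write $F=F_1\lambda+F_0$. Choose points $P_0,\dots,P_m$ on the unit sphere of the subspace $\R^{m-1}\subset\R^m$ so that every $m$ of them are affinely independent. This is possible because $m\ge3$. Choose $P_{m+1}\notin\R^{m-1}$, and put $v_i=P_i-P_{i-1}$, where $P_{m+2}=P_0$. Again only $D_1$ vanishes, and $dD_1\ne0$. By Lemma \ref{lead}, $F_1=0$ and $dF_1\ne0$.

Deform $\bf v$ by replacing $P_0$ with $(1+s)P_0$. Along this path $F_1=0$, so it suffices to show that $F_0$ has a simple zero at $s=0$. For $\mu=0$ the matrix $K_{\bf v}(\mu)$ splits into two blocks, and
$$F_0=\pm[v_1,\dots,v_n]\,[u_1,\dots,u_n],$$
where the brackets are taken in the Euclidean space $\R^m$. The vectors $u_1,u_2$ are non-zero and orthogonal to $\R^{m-1}$, hence proportional. By Lemmas \ref{bracket} and \ref{dual},
$$[u_1,\dots,u_n]=\pm(u_1\cdot u_2)\det(u_3,\dots,u_{m+2})=\pm(u_1\cdot u_2)D_3\cdots D_{m+1}\ne0.$$

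To find the other bracket, let $\sum_{k=0}^mc_kP_k=0$, $\sum_{k=0}^m c_k=0$, $c_0=1$, be the affine relation between the deformed points. The kernel of $V$ has the basis $x=(1,\dots,1)$ and $x'$, where $x'_i=c_i+\dots+c_m$ for $i\le m$ and $x'_{m+1}=x'_{m+2}=0$. The first formula (\ref{sums}) does not require genericity, and it gives
$$x'\cdot\Omega x=-\sum_{i=1}^mx_i'\big(|P_i|^2-|P_{i-1}|^2\big)=-\sum_{k=0}^mc_k|P_k|^2=1-(1+s)^2.$$
By Lemma \ref{bracket}(3), $[v_1,\dots,v_n]$ has a simple zero at $s=0$. \proofend

The next statement is the main step. We insert two equal frames, which changes the Pfaffian only by a sign, and then open up the new angles.

\begin{proposition}\label{step}
If there is a seed with $n$ vectors in $\R^m$, then there is one with $n+2$ vectors.
\end{proposition}

\proof Let ${\bf v}^0$ be a seed with $D_r=0$, $1\le r\le n$. For $\bf v$ near ${\bf v}^0$ and $O\in SO(m)$ near $I$, extend $v_1,\dots,v_n$ by the rule $v_{i+n}=Ov_i$, instead of periodically. The construction of Lemma \ref{frames}(2) gives frames $g_i$ with $g_{n+1}=Og_1$, and Hessenberg matrices $H_1,\dots,H_n$, all smooth in $({\bf v},O)$. At $({\bf v}^0,I)$, the only vanishing subdiagonal entry is $\sigma_{r,m-1}$, so the last row of $H_r$ is $(0,\dots,0,\pm1)$.

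Put $G=G_{m-1}(\pi/2)$ and $C(s)=G_1(s)\cdots G_{m-2}(s)$. Replace the matrix $H_r$ in the list $H_1,\dots,H_n$ by the three Hessenberg matrices
\begin{equation}\label{three}
H_rG,\qquad C(s)G_{m-1}(t),\qquad C(s)G^{-1}.
\end{equation}
The subdiagonal of the first one is $(\sigma_{r,1},\dots,\sigma_{r,m-2},(H_r)_{mm})$, and it has no zeros near $({\bf v}^0,I)$. The other two subdiagonals are $(\sin s,\dots,\sin s,\sin t)$ and $(\sin s,\dots,\sin s,-1)$.

Let $M$ be the product of the $n+2$ matrices of the new list. Together with the initial frame $g_1$, they define a framed $(n+2)$-gon, provided that
$$g_1Mg_1^{-1}=I.$$
For $s=t=0$, the left side equals $O$. By the implicit function theorem, this equation has a smooth solution $O=O({\bf v},s,t)$ near $({\bf v}^0,0,0)$, with $O({\bf v},0,0)=I$. Denote the resulting framed $(n+2)$-gon by ${\bf g}'({\bf v},s,t)$, and write
$$\Phi({\bf g}')=\psi({\bf v},s,t)\,\lambda^{d+1}+\Psi({\bf v},s,t),\qquad\Psi\in\R[\lambda]_{\le d}.$$

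For $s=t=0$, the frames of ${\bf g}'$ are $g_1,\dots,g_r,h,h,g_{r+1},\dots,g_n$, where $h=g_{r+1}G$ and $(g_i)={\bf g}({\bf v})$. The two new frames insert into the bracket (\ref{defF}) the vectors $w,w',w,w'$, where $w=(he_1,0)$ and $w'=(0,he_m)$ are orthonormal for every $\beta_\mu$. By Lemmas \ref{bracket} and \ref{frames}(2),
$$\Psi({\bf v},0,0)=-\Phi({\bf g}({\bf v}))\doteq F({\bf v}).$$
Thus, at $({\bf v}^0,0,0)$, the map $\Psi$ vanishes and $\partial\Psi/\partial{\bf v}$ is surjective. By the implicit function theorem, the same holds at points $({\bf v}^s,s,0)$, where $s$ is small and ${\bf v}^s\to{\bf v}^0$ as $s\to0$.

Fix a small $s\ne0$, and let $({\bf v},t)$ vary near $({\bf v}^s,0)$. Then all the subdiagonal entries of ${\bf g}'$ are non-zero, except for the entry $\sin t$ of the middle matrix (\ref{three}). In particular, ${\bf g}'$ is regular. Let ${\bf a}({\bf v},t)$ be the sequence of the first columns of its frames. By Lemma \ref{frames}(1),
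$$F({\bf a})\doteq\Phi({\bf g}'),\qquad D_{r+1}({\bf a})\doteq\sin t,$$
and the other determinants $D_i({\bf a})$ do not vanish. Lemma \ref{lead} now gives $\psi\doteq\sin t$. So, at $({\bf v}^s,0)$,
$$\psi=0,\quad\Psi=0,\quad\frac{\partial\psi}{\partial{\bf v}}=0,\quad\frac{\partial\psi}{\partial t}\ne0,\quad\frac{\partial\Psi}{\partial{\bf v}}\ \hbox{is surjective}.$$
Therefore the map $({\bf v},t)\mapsto F({\bf a}({\bf v},t))\in\R[\lambda]_{\le d+1}$ vanishes at this point and has a surjective differential there. By the chain rule, ${\bf a}({\bf v}^s,0)$ is a seed. \proofend

\begin{corollary}\label{onto}
Let $m\ge3$, or let $m=2$ and $n$ be odd. For every real monic polynomial $p$ of degree $d$, there is a generic $\bf v$ such that $p_{\bf v}=p$ and $dF$ is surjective at $\bf v$.
\end{corollary}

\proof By Lemma \ref{small} and Proposition \ref{step}, a seed exists. Take a neighborhood of it on which $F$ is a submersion. Its image is a neighborhood of 0, so it contains $cp$ for some $c\ne0$. If $F({\bf v})=cp$, then $\bf v$ is generic by Lemma \ref{lead}, and $p_{\bf v}=p$. \proofend

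\subsection{Plane polygons with an even number of sides}\label{plane}

In this section $m=2$, $n=2d+2$, and $i=\sqrt{-1}$. For $-1\le\mu\le1$ and real $\phi$, set
$$X(\mu)=\begin{pmatrix}\mu&\sqrt{1-\mu^2}\\\sqrt{1-\mu^2}&-\mu\end{pmatrix},\qquad Z(\phi)=\begin{pmatrix}e^{i\phi}&0\\0&e^{-i\phi}\end{pmatrix}.$$
We use the following result of Gily\'en, Su, Low and Wiebe, which refines the work of Low, Yoder and Chuang \cite{LYC}.

\begin{lemma}[\cite{GSLW}, Theorems 3 and 5]\label{qsp}
Let $n$ be even. The functions
\begin{equation}\label{trace}
f(\mu)=\tfrac12\tr\big(X(\mu)Z(\phi_n)\cdots X(\mu)Z(\phi_1)\big),\qquad\phi_1,\dots,\phi_n\in\R,
\end{equation}
are precisely the even real polynomials of degree at most $n$ such that $|f|\le1$ on $[-1,1]$.
\end{lemma}

In \cite{GSLW}, the matrix $iZ(-\pi/4)X(\mu)Z(-\pi/4)\in SU(2)$ stands in place of $X(\mu)$, the product has one more factor $Z(\phi_0)$, and $f$ is the real part of its upper left entry. For even $n$, these differences are absorbed by a change of the angles.

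\begin{lemma}\label{monodromy}
Let $\bf v$ be generic, $v_k=(\cos\alpha_k,\sin\alpha_k)$, and let $f$ be given by (\ref{trace}) with $\phi_k=\alpha_k-\alpha_{k-1}$. Then $1-f(\mu)=c\,(1-\mu^2)\,p_{\bf v}(\mu^2)$ for some real $c\ne0$.
\end{lemma}

\proof Consider the $n$-dimensional space $\widetilde{\mathcal P}$ of polygons with the side directions $\bf v$, not factored by translations. It is given by the equations $u_k\cdot(P_k-P_{k-1})=0$ and has the coordinates $h_k=u_k\cdot P_k$. As in \cite{AFITT}, let $T\colon\widetilde{\mathcal P}\to\widetilde{\mathcal P}$ be the evolute followed by the rotation through $\pi/2$ about the origin; thus $(Th)_k=v_k\cdot(P_{k-1}+P_k)/2$. The operator $-T^2$ is the second evolute, and it is the identity on the plane of one-point polygons. By Proposition \ref{square},
\begin{equation}\label{TT}
\det(T-i\mu)\det(T+i\mu)=(\mu^2-1)^2p_{\bf v}(\mu^2)^2.
\end{equation}

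Let $M_k$ be the operator on ${\mathbb C}^2$ whose matrix in the basis $v_k,u_k$ is $M=\left(\begin{smallmatrix}-1&2i\mu\\0&1\end{smallmatrix}\right)$. The map $(P_k)\mapsto(P_k-M_kP_{k-1})$ of $({\mathbb C}^2)^n$ has the determinant
$$\det(I-M_n\cdots M_1)=2-\tr(M_n\cdots M_1).$$
The $u_k$-components of this map do not depend on $\mu$; they are the equations of $\widetilde{\mathcal P}$. On $\widetilde{\mathcal P}$, the $v_k$-components form the vector $2(T-i\mu)h$. So this determinant is a non-zero constant multiple of $\det(T-i\mu)$.

In the basis $(1,i),(1,-i)$, the rotation through $-\phi$ becomes $Z(\phi)$, and $-M$ becomes $\left(\begin{smallmatrix}\mu&1-\mu\\1+\mu&-\mu\end{smallmatrix}\right)$. For $|\mu|<1$, the latter is conjugate to $X(\mu)$ by a diagonal matrix. Hence $\tr(M_n\cdots M_1)=2f(\mu)$, and $1-f(\mu)$ is a non-zero constant multiple of $\det(T-i\mu)$. Since $f$ is real and even, the lemma follows from (\ref{TT}). \proofend

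\begin{proposition}\label{evenplane}
A real monic polynomial $p$ of degree $d$ equals $p_{\bf v}$ for some generic $\bf v$ if and only if $p$ does not change sign in $(0,1)$.
\end{proposition}

\proof The condition is necessary by Lemma \ref{monodromy}, because $f\le1$ on $[-1,1]$.

If the condition holds, then, for a small $c\ne0$ of the appropriate sign, the polynomial $f=1-c(1-\mu^2)p(\mu^2)$ satisfies $|f|\le1$ on $[-1,1]$. It is even and has degree $n$, so it has the form (\ref{trace}). Setting $\mu=1$ gives $\cos(\phi_1+\dots+\phi_n)=1$. Hence the $\phi_k$ are the angles between the consecutive vectors of an $n$-periodic sequence $\bf v$ of unit vectors.

If $\sin\phi_k=0$ for some $k$, then $Z(\phi_k)=\pm I$, and two cyclically adjacent factors $X(\mu)$ cancel. By Lemma \ref{qsp}, this would give $\deg f\le n-2$. Therefore $\bf v$ is generic, and $p_{\bf v}=p$ by Lemma \ref{monodromy}. \proofend

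\subsection{The list of spectra}\label{spectra}

\begin{theorem}\label{main}
Let $m\ge2$, $n\ge m+2$, and $n-m=2d+\varepsilon$ with $\varepsilon\in\{0,1\}$. A polynomial is the characteristic polynomial of $\E^2\colon\Pv\to\Pv$ for some generic $\bf v$ if and only if it has the form $\lambda^\varepsilon p(\lambda)^2$, where

{\rm(1)} $p$ is a real monic polynomial of degree $d$;

{\rm(2)} if $m=2$ and $n$ is even, every root of $p$ in $(0,1)$ has even multiplicity.
\end{theorem}

\proof Combine Proposition \ref{square}, Corollary \ref{onto} and Proposition \ref{evenplane}. \proofend

\begin{corollary}\label{two}
For all $\bf v$ outside a proper algebraic subset of $(\R^m)^n$, the operator $\E^2$ has exactly $d$ distinct non-zero eigenvalues, each of multiplicity 2.
\end{corollary}

\proof The leading coefficient, the constant term and the discriminant of $F({\bf v})$ are polynomials in $\bf v$. None of them is identically zero, because $p_{\bf v}$ can have $d$ distinct negative roots. \proofend

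\begin{remark}
{\rm The choice $p=\lambda^d$ gives, for all $n$ and $m$, side directions for which every polygon collapses to a point after finitely many evolutes. If $n-m=2d$, the choice $p=\lambda^d-1$ gives directions for which the $2d$-th evolute of every polygon is a translate of this polygon. Indeed, the corank of $K_{\bf v}(\mu)$ is even, so in this case $\E^2$ is diagonalizable by Proposition \ref{square}.}
\end{remark}

\subsection{Jordan forms}\label{jordanforms}

A matrix is called {\it cyclic} if all its eigenspaces are one-dimensional, that is, if it is conjugate to a companion matrix. Following \cite{FT}, we use Theorem 1 of \cite{FMMX}: if $J$ and $JL$ are real skew-symmetric matrices and $J$ is invertible, then $L$ is conjugate to $A\oplus A^{\rm T}$ for a real matrix $A$.

\begin{theorem}\label{jordan}
{\rm(1)} Let $n=m+2d$, and let $A$ be a real $d\times d$ matrix. Assume either that $m\ge3$ and $A$ is cyclic, or that $m=cd$ with an integer $c\ge3$ and $A$ is arbitrary. Then $\E^2$ is conjugate to $A\oplus A^{\rm T}$ for some generic $\bf v$.

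{\rm(2)} For all $n,m$ and every generic $\bf v$, the eigenspaces of $\E^2$ have dimension at most $2m$. This bound is attained for every $m$.
\end{theorem}

\proof Let $A$ be cyclic, with the characteristic polynomial $p$, and take $\bf v$ from Corollary \ref{onto}. The differential of the Pfaffian vanishes at the skew-symmetric matrices of corank at least 4. If $K_{\bf v}(\mu)$ had such a corank, then every polynomial in the image of $dF$ would vanish at $\mu^2$, contrary to surjectivity. So the corank is at most 2 for all complex $\mu$.

By Proposition \ref{square}, all eigenspaces of $\E^2$, including its kernel, have dimension at most 2, and $\dim\Ker E+\dim\Ker E'\le2$. Both summands are even by (\ref{omega}), so one of $\Omega,\Omega'$ is invertible. Also by (\ref{omega}), $\E^2=\Theta\Omega$, where $\Theta=-(\Lambda^{\rm T})^{-1}\Omega'\Lambda^{-1}$ is skew-symmetric. Applying the quoted theorem with $J=\Omega$ or $J=\Theta^{-1}$, we see that $\E^2$ is conjugate to $A_0\oplus A_0^{\rm T}$ for some $A_0$. This matrix is cyclic and has the characteristic polynomial $p$, so it is conjugate to $A$.

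Now let $m=cd$, and decompose $A$ into cyclic blocks $A_k$ of sizes $d_k$. Realize $A_k\oplus A_k^{\rm T}$ by a sequence ${\bf v}^k$ of $(c+2)d_k$ vectors in $\R^{cd_k}$, and regard $\R^m$ as the orthogonal sum of these spaces. Color the integers $d$-periodically, using the color $k$ exactly $d_k$ times in a period. Place the successive vectors of ${\bf v}^k$ at the successive positions of color $k$. The resulting sequence $\bf v$ is $n$-periodic. It is generic, since any $m$ consecutive positions carry $cd_k$ consecutive vectors of each ${\bf v}^k$.

A polygon ${\bf P}\in\Pv$ is a shuffle of the sides of its projections ${\bf P}^k$, and $\Pv=\bigoplus{\mathcal P}_{{\bf v}^k}$. The bisectors of $\bf P$ are the preimages of the bisectors of the ${\bf P}^k$. Suppose that side $i$ of $\bf P$ is side $a$ of ${\bf P}^k$. The positions $i$ and $i+m$ have the same color, so side $i+1$ of the evolute of $\bf P$ is side $a+1$ of the evolute of ${\bf P}^k$. For the same reason, side $i$ of the second evolute of $\bf P$ is side $a$ of the second evolute of ${\bf P}^k$. Thus $\E^2$ is the direct sum of the second evolute maps of the summands, which proves (1).

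For (2), observe that $y_j$ is a linear function of $x_{j-1},\dots,x_{j+m-1}$, defined for non-closed polygonal lines as well. The coefficient of the last variable is non-zero. Indeed, if only this variable is non-zero, then $Q_{j-1}=P_{j+m-2}$ does not lie on the bisector of side $j+m-1$, while $Q_j$ does. Likewise, $z_i$ is a linear function of $y_{i-m+1},\dots,y_{i+1}$ with a non-zero last coefficient. Hence the equation $z_i=\lambda x_i$ expresses $x_{i+m}$ in terms of $x_{i-m},\dots,x_{i+m-1}$, and an eigenvector is determined by $2m$ consecutive coordinates.

Finally, let $n=3m$, and let $\bf v$ be the basis $e_1,\dots,e_m$ repeated three times. This is a shuffle of $m$ triangles, each lying on a line, where the evolute is the polygon of midpoints. We get $z_i=(x_{i-m}+2x_i+x_{i+m})/4=x_i/4$ on the whole $2m$-dimensional space $\Pv$. \proofend

\section{Curves}\label{smooth}

Let $m\ge2$, and let $\gamma$ be a smooth closed curve in $S^{m-1}$. We assume that it is {\it locally convex}: the vectors $\gamma,\gamma',\dots,\gamma^{(m-1)}$ are everywhere independent. Their orthonormalization $\xi_1=\gamma,\xi_2,\dots,\xi_m$ satisfies the Frenet equations
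$$\xi_i'=-k_{i-1}\xi_{i-1}+k_i\xi_{i+1},\qquad k_0=k_m=0,\quad k_1,\dots,k_{m-1}>0.$$
Choose the parameter $t$ so that $k_1\cdots k_{m-1}=1$, and let $\ell$ be its period. For $m=3$, the number $\ell$ is the integral of $\sqrt{|\kappa|}$ with respect to the arc length of $\gamma$, where $\kappa$ is the geodesic curvature. Put $N=2m-2$.

\subsection{The second evolute as a differential operator}\label{operator}

A smooth $\ell$-periodic function $\rho$ determines, up to translation, a curve $\Gamma$ with $\Gamma'=\rho\gamma$. We call $\gamma$ its tangent indicatrix, and we call the simple zeros of $\rho$ its {\it cusps}. As in \cite{FT}, $\Cg$ denotes the space of closed curves of this kind, that is, of the functions with $\int_0^\ell\rho\gamma\,dt=0$.

The evolute $\E\Gamma$ is the envelope of the normal hyperplanes of $\Gamma$: the vector $\E\Gamma-\Gamma$ is orthogonal to $\gamma$, and $(\E\Gamma)'$ is orthogonal to $\gamma,\dots,\gamma^{(m-2)}$. Write $\E\Gamma=\Gamma+\sum c_i\xi_i$ and $(\E\Gamma)'=\overline\rho\,\xi_m$. The Frenet equations give the classical recursion
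\begin{equation}\label{focal}
c_1=0,\quad c_2=\frac\rho{k_1},\quad c_{i+1}=\frac{c_i'+k_{i-1}c_{i-1}}{k_i}\ \ (1<i<m),\quad\overline\rho=c_m'+k_{m-1}c_{m-1}.
\end{equation}
The indicatrix $\xi_m$ of the evolute has the Frenet frame $(-1)^{i-1}\xi_{m+1-i}$ and the curvatures $k_{m-i}$. Hence $(\E^2\Gamma)'=(L\rho)\gamma$ for a real differential operator $L$ with periodic coefficients, and $\E^2\colon\Cg\to\Cg$ is the restriction of $L$. The difference $\E^2\Gamma-\Gamma$ is periodic, whether or not $\Gamma$ is closed. Therefore
\begin{equation}\label{period}
\int_0^\ell(L\rho)\gamma\,dt=\int_0^\ell\rho\gamma\,dt.
\end{equation}

\begin{lemma}\label{normal}
Multiplication by a positive periodic function conjugates $L$ to $L_0+B$, where $L_0=(-\partial^2)^{m-1}$, $\partial=d/dt$, and $B$ has order at most $N-2$.
\end{lemma}

\proof By (\ref{focal}), the map $\rho\mapsto\overline\rho$ equals $\partial k_{m-1}^{-1}\cdots\partial k_1^{-1}$ up to terms of order at most $m-3$. So, up to terms of order at most $N-2$,
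$$(-1)^{m-1}L=\partial k_1^{-1}\cdots\partial k_{m-1}^{-1}\,\partial k_{m-1}^{-1}\cdots\partial k_1^{-1}=\partial^N+b'\partial^{N-1},$$
where $b$ is a linear combination of the functions $\log k_i$ with constant coefficients. The substitution $\rho=e^{-b/N}f$ removes the term of order $N-1$. \proofend

\subsection{Large eigenvalues}\label{large}

The next lemma is an instance of standard perturbation theory; see \cite{Ka} for the facts on compact resolvents and spectral projections that we use. Put $\nu_j=(2\pi j/\ell)^N$.

\begin{lemma}\label{discs}
The operator $L$ on $\ell$-periodic functions has a compact resolvent. There are discs $\Delta_j$ with centers $\nu_j$ and radii $O(j^{N-2})$, pairwise disjoint for $j\ge j_0$, with the following properties.

{\rm(1)} Each $\Delta_j$, $j\ge j_0$, contains exactly two eigenvalues of $L$, counted with algebraic multiplicities, and only finitely many eigenvalues lie outside these discs.

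{\rm(2)} A real eigenfunction with an eigenvalue in $\Delta_j$, $j\ge j_0$, has exactly $2j$ zeros in a period, all simple.
\end{lemma}

\proof We may replace $L$ by $L_0+B$. Let $\hat f_q$ be the Fourier coefficients of $f$, let $\|f\|^2=\sum|\hat f_q|^2$, and let $\|f\|_*^2=\sum(1+|q|)^{2N-4}|\hat f_q|^2$. Then $\|Bf\|\le C\|f\|_*$ for some $C>0$. For $j\ge0$, let $\Delta_j$ be the open disc with the center $\nu_j$ and the radius $2C(1+j)^{N-2}$.

If $z$ lies outside all the discs, then $\|B(L_0-z)^{-1}\|\le1/2$. So, for $0\le s\le1$, the operator $L_0+sB-z$ has a compact inverse, continuous in $(s,z)$. For $q,j\ge0$, one has $|\nu_q-\nu_j|\ge c\,|q-j|(q+j)^{N-1}$ with a constant $c>0$. Hence, for large $j$, the closure of $\Delta_j$ meets no other disc. The rank of the spectral projection of $L_0+sB$ for $\Delta_j$ is then independent of $s$, and it equals 2 for $s=0$. The remaining discs form a bounded set, which contains finitely many eigenvalues. This proves (1).

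Let $(L_0+B)f=\lambda f$, where $f$ is real, $\|f\|=1$, $\lambda\in\Delta_j$, and $j$ is large. Write $f=f_j+r$, where $f_j$ consists of the harmonics $\pm j$. For $|q|\ne j$,
\begin{equation}\label{fourier}
|\hat f_q|=\frac{|\widehat{(Bf)}_q|}{|\nu_{|q|}-\lambda|}\le\frac{2\,|\widehat{(Bf)}_q|}{c\,\big||q|-j\big|\,(|q|+j)^{N-1}}.
\end{equation}
Thus $\|r\|_*=O(\|Bf\|/j)$. Together with $\|Bf\|\le C\big((1+j)^{N-2}+\|r\|_*\big)$, this gives $\|Bf\|=O(j^{N-2})$. Now (\ref{fourier}) and the Cauchy--Schwarz inequality yield $\max|r|=O(1/j)$ and $\max|r'|=O(1)$. In the variable $2\pi jt/\ell$, the function $f$ is therefore within $O(1/j)$, in the $C^1$ norm, of a sinusoid of frequency 1 whose amplitude is bounded away from zero. This proves (2). \proofend

\subsection{The doubling of eigenvalues}\label{doubling}

For closed curves, put $\omega(\Gamma_1,\Gamma_2)=\int_0^\ell\Gamma_1\cdot\Gamma_2'\,dt$. This skew-symmetric translation invariant form is the pairing used in \cite{FT}. We extend it bilinearly to the complexification of $\Cg$.

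\begin{proposition}\label{even}
Every non-zero eigenvalue of $\E^2\colon\Cg\to\Cg$ has a finite even algebraic multiplicity. If this multiplicity is 2, then the eigenspace is two-dimensional.
\end{proposition}

\proof If $\Gamma_1$ and $\Gamma_2$ have the same indicatrix, then $\E\Gamma_1-\Gamma_1$ is orthogonal to $\Gamma_2'$, and vice versa. Hence $\omega(\E\Gamma_1,\Gamma_2)=\omega(\Gamma_1,\Gamma_2)=\omega(\Gamma_1,\E\Gamma_2)$. Applying this twice, we get, for $\Gamma_1,\Gamma_2\in\Cg$,
$$\omega(\E^2\Gamma_1,\Gamma_2)=\omega(\E^2\Gamma_1,\E\Gamma_2)=\omega(\E\Gamma_1,\E\Gamma_2).$$
The last expression is skew-symmetric, so $\E^2$ is self-adjoint with respect to $\omega$, and $\omega(\E^2\Gamma,\Gamma)=0$ for all $\Gamma\in\Cg$.

Suppose that $\Gamma$ lies in the kernel of $\omega$ on $\Cg$. Then $\int\rho\gamma\,dt=0$ implies $\int\rho\,(\Gamma\cdot\gamma)\,dt=0$, so $\Gamma\cdot\gamma=P\cdot\gamma$ for a constant vector $P$. The evolute of $\Gamma$ is then the point $P$, and $\E^2\Gamma=0$ in $\Cg$.

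For $z\ne1$ outside the spectrum, $(L-z)^{-1}$ preserves smoothness and, by (\ref{period}), it preserves $\Cg$. On $\Cg$ it is $\omega$-self-adjoint. Integrating over a small circle about an eigenvalue $\lambda\ne0$, we see that the spectral projection $\Pi$ has the same properties. The space $Y=\Pi(\Cg)$ is the generalized eigenspace of $\E^2$, and it is finite-dimensional by Lemma \ref{discs}.

If $\Gamma\in Y$ is $\omega$-orthogonal to $Y$, then $\omega(\Gamma,\Gamma_1)=\omega(\Gamma,\Pi\Gamma_1)=0$ for all $\Gamma_1\in\Cg$. Hence $\E^2\Gamma=0$, and $\Gamma=0$ because $\lambda\ne0$. Thus $\omega$ is non-degenerate on $Y$, and $\dim Y$ is even. If $\dim Y=2$, the identity $\omega(\E^2\Gamma,\Gamma)=0$ shows that every non-zero vector of $Y$ is an eigenvector. \proofend

\subsection{Hypocycloids with an arbitrary indicatrix}\label{hypo}

\begin{theorem}\label{curves}
Let $\gamma$ be a closed locally convex curve in $S^{m-1}$. Apart from finitely many, the eigenvalues of $\E^2\colon\Cg\to\Cg$ are real, have multiplicity exactly 2, and form a sequence
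$$\lambda_j=\left(\frac{2\pi j}\ell\right)^{2m-2}+O(j^{2m-4}),\qquad j\ge j_0.$$
The closed curves with the indicatrix $\gamma$ whose second evolutes are homothetic to them with the ratio $\lambda_j$ form, modulo translations, a two-dimensional space. Each of them, other than a point, has exactly $2j$ cusps.
\end{theorem}

\proof Increase $j_0$ in Lemma \ref{discs} so that the discs $\Delta_j$, $j\ge j_0$, contain neither 0 nor 1. By (\ref{period}), the generalized eigenfunctions of $L$ with eigenvalues different from 1 belong to $\Cg$. So $\E^2$ has exactly two eigenvalues in $\Delta_j$, and they coincide by Proposition \ref{even}. Their common value $\lambda_j$ is real, since both the spectrum and the disc are symmetric with respect to the real axis. The eigenspace is two-dimensional by Proposition \ref{even}, and the number of cusps is given by Lemma \ref{discs}(2). \proofend

\begin{remark}
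{\rm For a circle of radius $r$ on $S^2$, one has $\ell^4=(2\pi)^4r^2(1-r^2)$. The spatial hypocycloids of \cite{FT} have the ratios $1+j^2(j^2-1)/(r^2(1-r^2))$, in agreement with Theorem \ref{curves}. For a general $\gamma$, we make no claim about the reality of the finitely many remaining eigenvalues.}
\end{remark}

\end{document}
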